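\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zn}{\Z_{\geq 0}}
\newcommand{\Rn}{\R_{\geq 0}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\cfleq}{\sqsubseteq}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\intcone}{\mathsf{intCone}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\pv}{\mathbf{p}}
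\newcommand{\rv}{\mathbf{r}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}

\title{Short proofs for block-structured integer programs\\ with large entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two families of block-structured integer programs. A \emph{two-stage stochastic program} has constraints $A_i\xv+D_i\yv_i=\bv_i$, and a \emph{uniform $n$-fold program} has constraints $\sum_i C\yv_i=\av$ and $D_i\yv_i=\bv_i$, where $i=1,\ldots,n$. Cslovjecsek, Kouteck\'y, Lassota, Pilipczuk, and Polak showed that feasibility for the first family and linear optimization for the second are fixed-parameter tractable in the block dimensions and the largest entry of the blocks $D_i$, however large the entries of $A_i$ and $C$ may be.

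We give short proofs of both theorems. The structural fact behind the first one is that an integer cone agrees with a polyhedron on each residue class modulo a suitable integer. We prove it in under a page, by walking along a single line segment whose far end only has to lie in the real cone. The steps of the walk are basic solutions of linear programs. The same steps split the right-hand sides of an $n$-fold program into small pieces, which gives the second theorem. Apart from integer programming with few integral variables, we use only textbook linear programming.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns integer programs that fall apart into small pieces once a few variables or a few constraints are removed. In a \emph{two-stage stochastic program} the pieces share variables: we seek nonnegative integer vectors $\xv,\yv_1,\ldots,\yv_n$ with
\begin{equation}\label{eq:stage}\tag{$\spadesuit$}
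A_i\xv+D_i\yv_i=\bv_i\qquad\text{for all }i=1,\ldots,n.
\end{equation}
In a \emph{uniform $n$-fold program} they share constraints: we seek nonnegative integer vectors $\yv_1,\ldots,\yv_n$ with
\begin{equation}\label{eq:nfold}\tag{$\clubsuit$}
\sum_{i=1}^n C\yv_i=\av\qquad\text{and}\qquad D_i\yv_i=\bv_i\quad\text{for all }i=1,\ldots,n.
\end{equation}
All data are integral. The \emph{feasibility problem} is to decide whether a solution exists, and the \emph{optimization problem} is to minimize a given linear function over the solutions. We write $\|P\|$ for the bitsize of a program $P$.

When the block dimensions and all matrix entries are bounded by parameters, both kinds of programs can be solved in near-linear fixed-parameter time~\cite{CEHRW,CEPVW}. Cslovjecsek, Kouteck\'y, Lassota, Pilipczuk, and Polak~\cite{CKLPP} discovered that only the entries of the blocks $D_i$ need to be bounded. Their two main results are as follows. In both, $k$ bounds the dimensions of the blocks, $\Delta$ bounds the absolute values of the entries of the $D_i$, and $f$ is a computable function.

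\begin{theorem}[{\cite[Theorem~1.1]{CKLPP}}]\label{thm:stage-intro}
Feasibility of a program $P$ of the form~\eqref{eq:stage} can be decided in time $f(k,\Delta)\cdot\|P\|$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{CKLPP}}]\label{thm:nfold-intro}
A linear function can be minimized over a program $P$ of the form~\eqref{eq:nfold} in time $f(k,\Delta)\cdot\|P\|^{\Oh(1)}$.
\end{theorem}

The difficulty of Theorem~\ref{thm:stage-intro} lies in a statement about the \emph{integer cone} of a matrix $D$, the set of nonnegative integer combinations of its columns: on each residue class modulo a suitable integer, this set agrees with a polyhedron. Several proofs of this are known.
\begin{itemize}[itemsep=2pt]
\item The original one~\cite{CKLPP} classifies points by the facets they are close to, separates the distances to these facets into scales, and applies a Frobenius-type lemma inside a face.
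\item Eisenbrand and Rothvoss~\cite{ER} follow the right-hand side through iterated Chv\'atal--Gomory closures. They rely on the bound of Cook et al.~\cite{CGST} on the Chv\'atal rank.
\item Ligthart~\cite{Lig} derives convexity along lines from the integer decomposition property of dilated polyhedra, and passes to higher dimensions using Graver bases. Kouteck\'y, Lassota, and Ligthart~\cite{KLL} make this passage instead by an extremal argument based on a lemma of Powers and Reznick~\cite{PR}. This combination is the shortest earlier route that we know.
\end{itemize}

For Theorem~\ref{thm:nfold-intro}, the difficulty is to split each $\bv_i$ into small vectors in a way that all solutions of $D_i\yv_i=\bv_i$ respect. In~\cite{CKLPP} such a splitting is shown to exist using a lemma of Klein~\cite{Klein,CEPVW}, and is then found through Presburger arithmetic. Lassota and Ligthart~\cite{LL} construct it from the proof of Klein's lemma given in~\cite{CEPVW}. Ligthart~\cite{Lig} instead proves convexity for the whole $n$-fold matrix, and combines discrete convex minimization~\cite{VGZC} with an algorithm for programs with small entries.

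These later works prove more than the two theorems above. They cover linear~\cite{ER} and separable convex~\cite{Lig} objectives for~\eqref{eq:stage}, and they led to fixed-parameter algorithms for $4$-block programs~\cite{JOW,KLL}. We do not reprove those extensions.

\paragraph*{Our contribution.}
We give short, self-contained proofs of Theorems~\ref{thm:stage-intro} and~\ref{thm:nfold-intro}, including the finer parameterizations obtained in~\cite{CKLPP}. The main new observation is the Step Lemma (Lemma~\ref{lem:step}). For a matrix with $t$ columns and a sufficiently divisible vector $\hv$, it reads
\[
\sv\in\intcone(D)\quad\text{and}\quad \sv+t\hv\in\cone(D)\qquad\Longrightarrow\qquad \sv+\hv\in\intcone(D).
\]
Convexity along lines, as in~\cite{Lig}, needs both ends of a segment to lie in the integer cone, which is why a separate argument is needed in higher dimensions. The Step Lemma needs only one such end. Carath\'eodory's theorem supplies a suitable segment at once, in any dimension. We thus need no analysis of facets, no Chv\'atal rank, no Graver bases, and neither the integer decomposition property nor the extremal argument. The polyhedron is given by an explicit formula.

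Several ingredients are not ours. Guessing the residue of $\xv$, splitting the right-hand sides, and the final mixed integer program all come from~\cite{CKLPP}; our form of that program is close to the one in~\cite{LL}. Lemma~\ref{lem:basic} is a folklore fact about linear programs. Moving away from a vertex of large Carath\'eodory weight also occurs in the lemma of Powers and Reznick, as presented in~\cite{KLL}. Finally, Section~\ref{sec:bricks} is a direct version of an idea from~\cite{CEPVW,LL}, namely to choose the small right-hand sides from a cell of an arrangement determined by the bases. The gain there is that one application of Lemma~\ref{lem:basic} replaces Klein's lemma.

\section{Overview}\label{sec:overview}

Both proofs start from one fact: if $D$ has $t$ columns, then every real solution of $D\zv=\vv$ contains a $1/t$ fraction of some basic solution. Basic solutions are integral when the right-hand side is sufficiently divisible. So if $\vv=t\hv$ for such an $\hv$, then $\zv$ contains an \emph{integral} solution for $\hv$, even though $\zv$ itself may be fractional.

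\paragraph*{Two-stage stochastic programming.}
Applied to the difference of a real and an integral solution, this fact is the Step Lemma. Now let $\vv\in\Z^k$ be a convex combination of points of the integer cone, all congruent to $\vv$. One of them, $\sv$, can be assumed to have weight at least $1/(k+1)$. Hence the segment from $\sv$ to $\vv$ can be prolonged by a $1/k$ fraction of its length within the real cone. Walk from $\sv$ to $\vv$ in $kt$ equal steps. At all times there is room for $t$ more steps in the real cone, so the walk never leaves the integer cone.

\paragraph*{$n$-fold programming.}
Write a right-hand side $\bv$ as a nonnegative combination of small vectors $\hv$ whose basic solutions have the same signs as those of $\bv$. While the coefficient of some $\hv$ is at least $t$, the same fact lets us remove a small solution for $\hv$ from \emph{any} solution for $\bv$. Every solution therefore becomes a sum of small vectors whose nonzero images under $D$ are known in advance. Distributing small vectors among the blocks is a transportation problem.

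\section{Preliminaries}\label{sec:prelims}

\paragraph*{Linear algebra.}
Throughout, $k,t,\Delta$ are positive integers and $D\in\Z^{k\times t}$ has entries of absolute value at most $\Delta$. We write
\[
\spn(D)\coloneqq D\R^t,\qquad \cone(D)\coloneqq D\Rn^t,\qquad \intcone(D)\coloneqq D\Zn^t .
\]
By Hadamard's inequality, every nonzero minor of $D$ divides
\[
\delta\coloneqq\operatorname{lcm}\bigl\{1,2,\ldots,\lfloor(\sqrt{k}\,\Delta)^k\rfloor\bigr\}.
\]
A \emph{basis} is an inclusion-maximal set $B\subseteq\{1,\ldots,t\}$ that indexes linearly independent columns. For $\vv\in\spn(D)$, the \emph{basic solution} $\vv^B\in\R^t$ is the unique solution of $D\pv=\vv$ that vanishes outside~$B$. It depends linearly on $\vv$. Cramer's rule, applied to a nonsingular $|B|\times|B|$ submatrix of the columns in $B$, gives
\begin{equation}\label{eq:cramer}
\hv^B\in\Z^t\qquad\text{for every basis }B\text{ and every }\hv\in\spn(D)\cap\delta\Z^k.
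\end{equation}

\paragraph*{Conformal order.}
For $\pv,\zv\in\R^t$, we write $\pv\cfleq\zv$ if $p_j$ lies between $0$ and $z_j$, inclusive, for every $j$. This relation is transitive and is preserved by scaling both sides.

\paragraph*{Linear and integer programming.}
We use the following textbook facts; see~\cite{Sch}.
\begin{itemize}[itemsep=2pt]
\item (Carath\'eodory) A point in the convex hull of $S\subseteq\R^k$ is a convex combination of at most $k+1$ points of $S$.
\item (Minkowski--Weyl) One can convert algorithmically between descriptions of a rational polyhedron by inequalities and by generating points and rays.
\item The polyhedron $\{\pv\geq\zero\colon D\pv=\vv\}$ is the convex hull of its basic solutions plus the cone $\{\gv\geq\zero\colon D\gv=\zero\}$. If it is nonempty, a linear function bounded below on it attains its minimum at a basic solution.
\item A $\{0,1\}$-matrix is totally unimodular if its rows form two classes and each column has at most one $1$ in each class. If $T$ is totally unimodular and $\bv$ is integral, then all vertices of $\{\pv\geq\zero\colon T\pv=\bv\}$ are integral.
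\end{itemize}
The algorithms end by calling the same classical results as in~\cite{CKLPP}.

\begin{theorem}[\cite{Len,Kan,FT}]\label{thm:few}
Consider a program with linear constraints, bitsize $L$, and $p$ integral variables.
\begin{enumerate}[label=(\alph*),nosep]
\item If there are no other variables, then feasibility can be decided with $p^{\Oh(p)}\cdot L$ arithmetic operations on numbers of polynomial length.
\item With any number of additional real variables, one can minimize a linear function, or detect infeasibility or unboundedness, in time $f(p)\cdot L^{\Oh(1)}$ for a computable $f$.
\end{enumerate}
\end{theorem}

The linear running time in Theorem~\ref{thm:stage-intro} is inherited from part~(a), here as in~\cite{CKLPP}, and is measured in the same way. Our reduction to part~(a) is linear even in bit operations.

\paragraph*{Basic solutions.}
The next lemma is used in both proofs.

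\begin{lemma}\label{lem:basic}
For every $\zv\in\R^t$ there is a basis $B$ such that $(D\zv)^B\cfleq t\zv$.
\end{lemma}
\begin{proof}
Negating a column of $D$ together with the corresponding entry of $\zv$ does not affect the claim, so assume $\zv\geq\zero$. Let $J$ be the support of $\zv$. Minimize $\sum_{j\in J}p_j/z_j$ over all $\pv\geq\zero$ that vanish outside $J$ and satisfy $D\pv=D\zv$. The objective is nonnegative, and $\zv$ is feasible with value at most $t$. So there is an optimal $\pv$ supported on linearly independent columns, and it satisfies $0\leq p_j\leq tz_j$ for all $j$. Extend its support to a basis $B$. Then $\pv=(D\zv)^B$.
\end{proof}

\section{Two-stage stochastic integer programming}\label{sec:stage}

We prove Theorem~\ref{thm:stage-intro} in the following form, in which the number of columns of the blocks $D_i$ is not a parameter.

\begin{theorem}[{\cite[Theorem~4.1]{CKLPP}}]\label{thm:stage}
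Let $P$ be a program of the form~\eqref{eq:stage} with $A_i\in\Z^{k\times\ell}$, where each $D_i$ has $k$ rows and entries of absolute value at most $\Delta$. Feasibility of $P$ can be decided in time $f(k,\ell,\Delta)\cdot\|P\|$ for a computable function $f$.
\end{theorem}

\subsection{Cones}

We begin with a condition under which a step stays inside the integer cone.

\begin{lemma}[Step Lemma]\label{lem:step}
Let $\sv\in\intcone(D)$ and $\hv\in\delta\Z^k$. If $\sv+t\hv\in\cone(D)$, then $\sv+\hv\in\intcone(D)$.
\end{lemma}
\begin{proof}
Write $\sv=D\yv$ and $\sv+t\hv=D\xv$ with $\yv\in\Zn^t$ and $\xv\in\Rn^t$. Then $D(\xv-\yv)=t\hv$, so Lemma~\ref{lem:basic} gives a basis $B$ with $\hv^B\cfleq\xv-\yv$. Each entry of $\yv+\hv^B$ lies between the corresponding entries of $\yv$ and $\xv$, and hence is nonnegative. By~\eqref{eq:cramer} it is also integral. Finally, $D(\yv+\hv^B)=\sv+\hv$.
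\end{proof}

Some room beyond $\sv+\hv$ is necessary. For $D=(2\ \ 3)$, $\sv=7$, and $\hv=-6$, the point $\sv+\hv=1$ lies in the real cone but not in the integer cone.

\subsection{Reduction to polyhedral constraints}

Set $M\coloneqq kt\delta$. For $\rv\in\Z^k$, define
\[
\Lambda_\rv\coloneqq\rv+M\Z^k,\qquad
S_\rv\coloneqq\Lambda_\rv\cap\bigl\{D\ev\colon\ev\in\{0,\ldots,M-1\}^t\bigr\},\qquad
\Qq_\rv(D)\coloneqq\conv(S_\rv)+\cone(D).
\]
The set $S_\rv$ is finite, so $\Qq_\rv(D)$ is a rational polyhedron. It is empty when $S_\rv$ is.

\begin{theorem}\label{thm:polyhedron}
For every $\rv\in\Z^k$, we have $\Lambda_\rv\cap\intcone(D)=\Lambda_\rv\cap\Qq_\rv(D)$.
\end{theorem}
\begin{proof}
Suppose $D\yv\in\Lambda_\rv$ with $\yv\in\Zn^t$. Write $\yv=\ev+M\yv'$ with $\ev\in\{0,\ldots,M-1\}^t$ and $\yv'\in\Zn^t$. Then $D\ev\in S_\rv$, so $D\yv\in\Qq_\rv(D)$.

Conversely, let $\vv\in\Lambda_\rv\cap\Qq_\rv(D)$. By Carath\'eodory's theorem, $\vv$ is a point of $\cone(D)$ plus a convex combination of at most $k+1$ points of $S_\rv\subseteq\intcone(D)$. One of these, say $\sv$, has weight at least $1/(k+1)$. Therefore $(k+1)\vv-\sv\in\cone(D)$.

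Put $\hv\coloneqq(\vv-\sv)/(kt)$ and $\sv_j\coloneqq\sv+j\hv$. As $\vv,\sv\in\Lambda_\rv$, we have $\hv\in\delta\Z^k$. Moreover,
\[
\sv_0=\sv\in\intcone(D),\qquad \sv_{kt}=\vv,\qquad \sv_{kt+t}=\frac{(k+1)\vv-\sv}{k}\in\cone(D).
\]
By convexity, $\sv_j\in\cone(D)$ for all $0\leq j\leq kt+t$. Hence for $j=0,\ldots,kt-1$, the Step Lemma shows that $\sv_j\in\intcone(D)$ implies $\sv_{j+1}\in\intcone(D)$. We conclude that $\vv\in\intcone(D)$.
\end{proof}

\subsection{Algorithm for two-stage stochastic integer programming}

From here the argument follows~\cite{CKLPP}.

\begin{proof}[Proof of Theorem~\ref{thm:stage}]
The program is feasible if and only if some $\xv\in\Zn^\ell$ satisfies $\bv_i-A_i\xv\in\intcone(D_i)$ for all $i$. Deleting repeated columns and adding zero columns does not change an integer cone, so we may assume that every $D_i$ has $t=(2\Delta+1)^k$ columns. Then $M$ depends only on $k$ and $\Delta$. In time depending only on $k$ and $\Delta$, compute integral inequalities describing $\Qq_\rv(D)$, for every possible block $D$ and every $\rv\in\{0,\ldots,M-1\}^k$.

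Each $\xv\in\Zn^\ell$ equals $\xv_0+M\wv$ for some $\xv_0\in\{0,\ldots,M-1\}^\ell$ and $\wv\in\Zn^\ell$. Try all $M^\ell$ choices of~$\xv_0$. Once $\xv_0$ is fixed, the vector $\bv_i-A_i\xv$ has the residue $\rv_i\coloneqq(\bv_i-A_i\xv_0)\bmod M$, whatever $\wv$ is. By Theorem~\ref{thm:polyhedron}, it remains to decide whether some $\wv\in\Zn^\ell$ satisfies
\[
\bv_i-A_i(\xv_0+M\wv)\in\Qq_{\rv_i}(D_i)\qquad\text{for all }i=1,\ldots,n.
\]
This is an integer program with $\ell$ variables. To write it down, we only add numbers, and multiply or divide them by numbers bounded in terms of the parameters. Its bitsize and its construction time are thus at most $g(k,\ell,\Delta)\cdot\|P\|$ for a computable $g$. Theorem~\ref{thm:few}(a) finishes the proof.
\end{proof}

\section{\texorpdfstring{$n$}{n}-fold integer programming}\label{sec:nfold}

We prove Theorem~\ref{thm:nfold-intro} in the following form, in which the number of rows of $C$ is not a parameter.

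\begin{theorem}[{\cite[Theorem~5.1]{CKLPP}}]\label{thm:nfold}
Let $P$ be a program of the form~\eqref{eq:nfold} with objective $\sum_i\langle\cv_i,\yv_i\rangle$, where $\cv_i\in\Z^t$ and each $D_i\in\Z^{k\times t}$ has entries of absolute value at most $\Delta$. Then $P$ can be solved in time $f(k,t,\Delta)\cdot\|P\|^{\Oh(1)}$ for a computable function $f$.
\end{theorem}

\subsection{Decomposing bricks}\label{sec:bricks}

A \emph{brick} is a system $D\yv=\bv$. The next lemma splits all solutions of a brick according to one common pattern. Multisets are stored with their multiplicities in binary.

\begin{lemma}[Splitting Lemma]\label{lem:split}
There is a finite set $U\subseteq\Zn^t$, computable from $k,t,\Delta$, with the following property. Given $D$ and $\bv\in\spn(D)\cap\Z^k$, one can compute a multiset $\Bb$ of nonzero integer vectors such that
\begin{itemize}[nosep]
\item the sum of $\Bb$ is $\bv$; and
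\item every $\yv\in\Zn^t$ with $D\yv=\bv$ is the sum of a multiset of vectors from $U$ whose nonzero images under $D$ form exactly $\Bb$.
\end{itemize}
The computation takes time $f(k,t,\Delta)\cdot\log^{\Oh(1)}(2+\|\bv\|_\infty)$ for a computable $f$.
\end{lemma}
\begin{proof}
For each basis $B$, choose a closed orthant of $\R^t$ containing $\bv^B$. Let $K$ be the set of all $\vv\in\spn(D)$ such that $\vv^B$ lies in the chosen orthant for every $B$. Then $K$ is a rational polyhedral cone containing $\bv$, and
\begin{equation}\label{eq:cell}
\vv^B\cfleq(\vv+\wv)^B\qquad\text{for all }\vv,\wv\in K\text{ and all bases }B.
\end{equation}
From $D$ and the chosen orthants, compute a finite set $H$ of nonzero generators of $K$, scaled to lie in $\delta\Z^k$. By linear programming, write $\bv=\sum_{\hv\in H}\beta_\hv\hv$ with all $\beta_\hv\geq0$. Set
\[
m_\hv\coloneqq\max\{0,\lfloor\beta_\hv\rfloor-t\}\qquad\text{and}\qquad
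\bv_0\coloneqq\sum_{\hv\in H}(\beta_\hv-m_\hv)\hv .
\]
Let $\Bb$ consist of $m_\hv$ copies of each $\hv\in H$, together with $\bv_0$ if it is nonzero. Its sum is $\bv$, so $\bv_0$ is integral, and the running time is as claimed.

Suppose that $\yv\in\Zn^t$ and that $D\yv$ is written as a nonnegative combination of $H$ in which some $\hv$ has coefficient at least $t$. Then $D\yv-t\hv\in K$. For the basis $B$ that Lemma~\ref{lem:basic} assigns to~$\yv$, property~\eqref{eq:cell} gives
\[
t\hv^B\cfleq(D\yv)^B\cfleq t\yv .
\]
So $\zero\leq\hv^B\leq\yv$, and $\hv^B$ is integral by~\eqref{eq:cramer}. Subtracting $\hv^B$ leaves $\yv$ in $\Zn^t$ and lowers the coefficient of $\hv$ by one. Starting from any solution of the brick, we can do this $m_\hv$ times for each $\hv\in H$. What remains is a vector $\yv_0\in\Zn^t$ with $D\yv_0=\bv_0$.

Compute from $D$ a finite set $G\subseteq\Zn^t$ generating the cone $\{\gv\geq\zero\colon D\gv=\zero\}$. We can write $\yv_0=\pv+\sum_{\gv\in G}\nu_\gv\gv$, where $\nu_\gv\geq0$ and $\pv$ is a convex combination of nonnegative basic solutions~$\bv_0^B$. Subtract $\lfloor\nu_\gv\rfloor$ copies of each $\gv\in G$. This leaves
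\[
\uv_0\coloneqq\pv+\sum_{\gv\in G}(\nu_\gv-\lfloor\nu_\gv\rfloor)\gv\in\Zn^t,\qquad\text{with }D\uv_0=\bv_0.
\]

We have split the solution into vectors $\hv^B$, vectors of $G$, and $\uv_0$, and their nonzero images form $\Bb$. Since $0\leq\beta_\hv-m_\hv<t+1$, the norm of $\bv_0$, and hence that of $\uv_0$, has a bound computable from $D$ and $H$. For given $k,t,\Delta$ there are finitely many choices of $D$ and of the orthants. So we can compute from $k,t,\Delta$ an integer $R$ bounding the entries of all the pieces, and take $U\coloneqq\{0,\ldots,R\}^t$.
\end{proof}

\subsection{Algorithm for \texorpdfstring{$n$}{n}-fold integer programming}

It remains to decide how many copies of each small vector go to each brick. As in~\cite{CKLPP}, only the totals need to be declared integral.

\begin{proof}[Proof of Theorem~\ref{thm:nfold}]
If $\bv_i\notin\spn(D_i)$ for some $i$, then $P$ is infeasible. Otherwise, apply Lemma~\ref{lem:split} to each brick to obtain a multiset $\Bb_i$, and let $m_{i,\hv}\geq 0$ be the multiplicity of $\hv$ in $\Bb_i$. Introduce real variables $\omega_{i,\uv}\geq0$ and integral variables $\zeta_\uv$, for $i=1,\ldots,n$ and $\uv\in U$. Minimize $\sum_{i,\uv}\omega_{i,\uv}\langle\cv_i,\uv\rangle$ subject to
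\begin{align}
\sum_{\uv\in U\colon D_i\uv=\hv}\omega_{i,\uv}&=m_{i,\hv}&&\text{for all $i$ and all nonzero }\hv\in D_iU\cup\Bb_i,\label{eq:c1}\\
\sum_{i=1}^n\omega_{i,\uv}&=\zeta_\uv&&\text{for all }\uv\in U,\label{eq:c2}\\
\sum_{\uv\in U}\zeta_\uv\, C\uv&=\av.\label{eq:c3}
\end{align}

Given a solution with integral $\omega$, put $\yv_i\coloneqq\sum_\uv\omega_{i,\uv}\uv$. Then~\eqref{eq:c1} gives $D_i\yv_i=\sum_\hv m_{i,\hv}\hv=\bv_i$, while~\eqref{eq:c2} and~\eqref{eq:c3} give $\sum_iC\yv_i=\av$. So we obtain a solution of $P$ of the same cost. By Lemma~\ref{lem:split}, every solution of $P$ arises in this way.

Now fix integral values of the $\zeta_\uv$. Each variable $\omega_{i,\uv}$ occurs, with coefficient $1$, in at most one equation of~\eqref{eq:c1} and in exactly one of~\eqref{eq:c2}. These equations therefore have a totally unimodular matrix, and by~\eqref{eq:c2} their nonnegative solutions form a bounded set. Hence any feasible $\omega$ can be replaced by an integral one of no greater cost, namely an optimal vertex, which linear programming finds in polynomial time.

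It follows that $P$ and the mixed program are both infeasible, both unbounded, or have the same optimum. The mixed program has $|U|$ integral variables and bitsize $g(k,t,\Delta)\cdot\|P\|^{\Oh(1)}$ for a computable $g$, so Theorem~\ref{thm:few}(b) solves it within the claimed time.
\end{proof}

\end{document}
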